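\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\grm}{\mathfrak{m}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sE}{{}^*\!E}
\newcommand{\sF}{{}^*\!F}
\newcommand{\sL}{{}^*\!L}

\begin{document}

\title[Valuations without roots of unity]{Small Galois groups and valuations without roots of unity}
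\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $F$ a field of characteristic not $p$.
When $\mu_p\subseteq F$, the center and the commuting pairs of the small Galois group $(G_F)_{[3]}$ are known to come from valuations.
We prove this for $p=3$ with no assumption on roots of unity.
For general $p$ we prove it when $[F(\mu_p):F]\le2$, and also when $F(\mu_p)$ has finitely many $p$th power classes.
\end{abstract}

\maketitle

\section{Introduction}
The known ways of finding a valuation in a pro-$p$ Galois group go through Kummer theory, which turns Galois elements into characters of the multiplicative group.
This is how Engler and Koenigsmann \cite{EK} treated abelian subgroups of the maximal pro-$p$ Galois group $G_F(p)$ of a field $F$.
Efrat and Min\'a\v c \cite{EM} showed that one can work in a much smaller quotient of the absolute Galois group $G=G_F$.
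For $p$ odd, as we assume throughout, put
\[
G^{(2)}=G^p[G,G],\qquad G_{(3)}=G^p[G^{(2)},G],
\]
and let $G^{[2]}=G/G^{(2)}$ and $G_{[3]}=G/G_{(3)}$.
Let $\bar Z$ be the image in $G^{[2]}$ of the center of $G_{[3]}$.
Their theorem concerns fields with $\mu_p\subseteq F$ and $(F^\times:(F^\times)^p)<\infty$, outside the so-called totally rigid case.
It states that $\bar Z$ is nontrivial exactly when $F$ has a valuation whose value group is not $p$-divisible and whose $1$-units are $p$th powers.
Topaz \cite{Topaz}, extending the work of Bogomolov and Tschinkel \cite{BT}, removed the finiteness assumption and described all commuting pairs in $G_{[3]}$.

All these results require $\mu_p\subseteq F$.
Given the whole of $G_F$, one can avoid this hypothesis by passing to a Sylow subgroup (see \cite{Ko03}).
Given only a pro-$p$ quotient, one cannot, since $F(\mu_p)/F$ has degree prime to $p$.
Here we replace the hypothesis by either of the following, where $\Char F\ne p$ and $E=F(\mu_p)$:
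\begin{enumerate}
\item[(A)] $[E:F]\le 2$;
\item[(B)] $(E^\times:(E^\times)^p)<\infty$.
\end{enumerate}
Condition (A) holds for \emph{every} such field when $p=3$, and for every $p$ when, for instance, $F\supseteq\dbR$.
Condition (B) keeps the finiteness assumption of \cite{EM} and drops the root of unity altogether.

The valuations $v$ to be detected are those with residue characteristic different from $p$ such that
\begin{enumerate}
\item[(i)] $v$ ramifies in some $\dbZ/p$-extension of $F$;
\item[(ii)] $v$ splits in no $\dbZ/p$-extension of $F$.
\end{enumerate}
For $\mu_p\subseteq F$ these are the two conditions of \cite{EM} quoted above.
Our main result (Theorem \ref{center}) says that if (A) or (B) holds and $G^{[2]}$ is not cyclic, then such a valuation exists if and only if $\bar Z$ is nontrivial.
Under (A) or (B) we also show that every independent commuting pair in $G_{[3]}$ comes from a valuation (Theorem \ref{pairs}).

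The difficulty is that $H^1(G,\dbZ/p)$ is only one eigenspace of $E^\times/(E^\times)^p$.
There is no general supply of elements $x$ with both $x$ and $1-x$ in this eigenspace, so the Steinberg relations cannot be used one at a time.
When $[E:F]=2$ we combine eight of them, attached to the sides of a rhombus, into an identity which lives in the eigenspace (\S\ref{sec admissible}).
The heart of the paper is \S\ref{sec continuity}, where a valuation ring is built from this identity.
In \S\ref{sec lifting} we deduce that commuting elements lift to commuting elements over $E$, where Topaz's theorem applies.

The idea of first constructing a topology from a multiplicative subgroup is due to Koenigsmann \cite{Ko95}.
It was recently used by Pstr\k{a}gowski \cite{Pst} in his proof of the elementary type conjecture for fields containing $\mu_p$.
Like that paper, we rely on a theorem of Turnwald, on the Kowalsky--D\"urbaum theorem, and on passing to a finest compatible valuation.
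A result of \cite{Pst} is quoted in case (B); case (A) is independent of it.
We do not know whether the theorems remain true when both (A) and (B) fail.

\section{Galois-theoretic preliminaries}
Let $\Char F\neq p$, $G=G_F$ and $H^i(G)=H^i(G,\dbZ/p)$.
We write $G^{[2]}$ additively, and say that $\sigma,\tau\in G^{[2]}$ \textbf{commute} if their preimages in $G_{[3]}$ do.
Elements of $\bigwedge^2H^1(G)$ are viewed as alternating forms on $G^{[2]}$.

\begin{lem}
\label{cup}
The elements $\sigma,\tau$ commute if and only if $\kappa(\sigma,\tau)=0$ for every $\kappa$ in the kernel of the cup product $\bigwedge^2H^1(G)\to H^2(G)$.
\end{lem}
\begin{proof}
As $p$ is odd, the central extensions of $G^{[2]}$ by $\dbZ/p$ which have exponent $p$ are those whose class $\kappa$ lies in $\bigwedge^2H^1(G)\subseteq H^2(G^{[2]})$.
The commutator pairing of such an extension is $\kappa$, up to sign.
The projection $G\to G^{[2]}$ lifts to it exactly when $\kappa$ vanishes in $H^2(G)$, and the kernels of all these lifts intersect in $G_{(3)}$.
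\end{proof}

Let $E=F(\mu_p)$, $\Delta=\Gal(E/F)$ and $d=|\Delta|$, and let $\omega\colon\Delta\to\dbF_p^\times$ give the action on $\mu_p$.
Choose integers $n_\gamma\equiv(d\,\omega(\gamma))^{-1}\pmod p$ and set
\begin{equation}
\label{eS}
e(x)=\prod_{\gamma\in\Delta}\gamma(x)^{n_\gamma},\qquad S=e(E^\times)(E^\times)^p.
\end{equation}
Then $e$ induces the projection of $E^\times/(E^\times)^p$ onto its $\omega$-eigenspace $S/(E^\times)^p$.
Fix a generator of $\mu_p$, and let $(x)\in H^1(G_E)$ be the Kummer class of $x\in E^\times$.
Since $d$ is prime to $p$, restriction identifies $H^i(G)$ with $H^i(G_E)^\Delta$.
In particular $H^1(G)=S/(E^\times)^p$ and $d^{-1}\Cor(x)=(e(x))$.
Dually, $G_E^{[2]}=\Hom(E^\times,\dbF_p)$, and the natural epimorphism $G_E^{[2]}\to G^{[2]}$ restricts a character to $S$.

Two characters $f,g\in G_E^{[2]}$ form a \textbf{C-pair} if $f(x)g(1-x)=f(1-x)g(x)$ for all $x\neq0,1$.
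By the Merkurjev--Suslin theorem \cite{MS} and Lemma \ref{cup}, this means that they commute.
Their images in $G^{[2]}$ then commute as well.

For a valuation $w$ on $E$, with unit group $O_w^\times$ and maximal ideal $\grm_w$, let $I_w\le D_w\le G_E^{[2]}$ be the annihilators of $O_w^\times$ and of $1+\grm_w$, respectively.
We need the case $n=1$ of the Main Theorem of C-pairs of \cite{Topaz}.

\begin{thm}[Topaz]
\label{Topaz}
The characters $f,g\in\Hom(E^\times,\dbF_p)$ form a C-pair if and only if there is a valuation $w$ on $E$ such that $f,g\in D_w$ and $\langle f,g\rangle/(\langle f,g\rangle\cap I_w)$ is cyclic.
\end{thm}

For a valuation $v$ on $F$, let $I_v\le D_v\le G^{[2]}$ be the images of $I_w\le D_w$, where $w$ extends $v$ to $E$.
They do not depend on $w$.
If the residue characteristic is not $p$, then $I_w,D_w$ are the usual inertia and decomposition groups.
So are $I_v,D_v$, because $d$ is prime to $p$.
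Conditions (i) and (ii) then read $I_v\ne0$ and $D_v=G^{[2]}$.

\section{Admissible maps}
\label{sec admissible}
We shall have to pass to residue fields, possibly of characteristic $p$.
So in \S\S\ref{sec admissible}--\ref{sec lifting} we let $E$ be any field, $\Delta$ a group of automorphisms of $E$ of order $d$ with fixed field $F$, and $\omega\colon\Delta\to\dbF_p^\times$ an injective character.
If $\Char E\neq p$, we require that $\mu_p\subseteq E$ and that $\Delta$ act on $\mu_p$ through $\omega$.
Define $e$ and $S$ by (\ref{eS}).
We write $N$ and $\Tr$ for the norm and trace of $E/F$ and, when $d=2$, $\bar x$ for the conjugate of $x$.

Let $V$ be a finite $\dbF_p$-space of dimension at least $2$, with a nonzero linear form $\varepsilon$.
For $\alpha,\beta\in V$ put
\[
\alpha\wedge\beta=\varepsilon(\alpha)\beta-\varepsilon(\beta)\alpha\in V.
\]
This pairing is alternating and nondegenerate.
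If $\dim V=2$, it vanishes exactly on the linearly dependent pairs.

We consider epimorphisms $\Phi\colon E^\times\to V$ which are \textbf{equivariant}, meaning that $\Phi(\gamma x)=\omega(\gamma)\Phi(x)$.
They satisfy $\Phi\circ e=\Phi$.
If $d=2$, they vanish on all $x$ with $\bar x=\pm x$.
Two further conditions will matter:
\begin{enumerate}
\item[(N)]
$\Phi(a)\wedge\Phi(b)=0$ whenever $a\in S$ and $b\in E^\times$ is a norm from $E[X]/(X^p-a)$.
This applies in particular to $b=c^p-a\ne0$, $c\in E$.
\item[(R)]
(For $d=2$.) Let $x,s\in E$, and put
\begin{gather*}
\delta=s-\bar s,\qquad z=2x+\delta,\qquad q=x\bar z+\delta(\bar x-s),\\
m=x(x+\delta),\qquad m'=(x+s)(x-\bar s).
\end{gather*}
If $\delta zqmm'\neq0$, then
\[
\Phi\Bigl(\frac x{x+\delta}\Bigr)\wedge\Phi\Bigl(\frac{x+s}{x-\bar s}\Bigr)
=\Phi\Bigl(\frac m{m'}\Bigr)\wedge\Phi(s)+\Phi\Bigl(\frac{mm'}{z^2}\Bigr)\wedge\Phi(q).
\]
\end{enumerate}
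For $E/F=\mathbb C/\dbR$, the points $x$, $x+s$, $x+\delta$, $x-\bar s$ are the vertices of a rhombus.

\begin{defin}
An equivariant epimorphism $\Phi$ is \textbf{admissible} if it satisfies (N) and one of the following holds: $d=1$; or $d=2$ and $\Phi$ satisfies (R); or $E^\times/(E^\times)^p$ is finite.
\end{defin}

\begin{prop}
\label{Galois admissible}
Let $\Char F\ne p$ and $E=F(\mu_p)$, and assume (A) or (B).
Let $H$ be a finite non-cyclic subgroup of $G^{[2]}$, and let $0\neq\sigma\in H$ commute with all elements of $H$.
Put $V=\Hom(H,\dbF_p)$ and let $\varepsilon$ be evaluation at $\sigma$.
Then $\Phi(x)=(e(x))|_H$ is admissible.
\end{prop}
\begin{proof}
Clearly $\Phi$ is an equivariant epimorphism.
By Lemma \ref{cup} there is a linear map $\psi\colon H^2(G)\to V$ with $\psi((a)\cup(b))=\Phi(a)\wedge\Phi(b)$ for $a,b\in S$.
For $x,y\in E^\times$ put $\{x,y\}=d^{-1}\psi(\Cor((x)\cup(y)))$.
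The projection formula gives
\begin{equation}
\label{symbol}
\{x,a\}=\Phi(x)\wedge\Phi(a)\qquad(x\in E^\times,\ a\in S).
\end{equation}
This proves (N), since $(b)\cup(a)=0$ for $a,b$ as there.

Now let $d=2$.
The symbol is alternating, ignores signs, and satisfies the Steinberg relation.
Hence $\{y,y'\}=\{y/y',\,y\pm y'\}$ whenever the entries are nonzero.
For the four sides $(y,y')$ of the rhombus we compute:
\[
\begin{array}{c|c|c|l}
y&y'&y'-y&\\ \hline
x&x+s&s&y\bar z+\delta\bar y'=\bar q\\
x+\delta&x-\bar s&-s&y\bar z-\delta\bar y'=\bar q\\
x&x-\bar s&-\bar s&y\bar z+\delta\bar y'=q\\
x+\delta&x+s&\bar s&y\bar z-\delta\bar y'=q
\end{array}
\]
Put $a=x/(x+\delta)$ and $b=(x+s)/(x-\bar s)$.
Sum first $\{y,y'\}$ and then $\{y\bar z,\delta\bar y'\}$ over the four rows, with signs $+,+,-,-$.
This gives
\[
\{a,b\}=\Bigl\{\frac m{m'},\frac s{\bar s}\Bigr\},\qquad
\{a,\bar b\}=\Bigl\{\frac{m\bar z^2}{\delta^2\bar m'},\frac{\bar q}q\Bigr\}.
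\]
Subtract the second equation from the first.
Since $b/\bar b$, $s/\bar s$ and $q/\bar q$ lie in $S$, (\ref{symbol}) turns the result into twice the identity (R).
\end{proof}

\section{Continuity}
\label{sec continuity}
A \textbf{V-topology} on a field is a non-discrete Hausdorff ring topology such that for each neighborhood $U$ of $0$ there is another one, $U'$, for which $xy\in U'$ implies $x\in U$ or $y\in U$.
By the Kowalsky--D\"urbaum theorem \cite[Th.\ B.1]{EP}, these are the topologies of the nontrivial valuations and of the archimedean absolute values.
This section proves:

\begin{prop}
\label{continuity}
Let $\Phi$ be admissible and $d>1$.
Then $T=\ker\Phi$ is open in the topology generated by finitely many V-topologies on $E$.
\end{prop}

\begin{proof}[Proof when $E^\times/(E^\times)^p$ is finite]
An imperfect field of characteristic $p$ has infinitely many $p$th power classes, and a perfect one has only one.
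So $\Char E\neq p$.
Write the augmentation ideal of $K^M_*(E)/p$ as a finite direct sum of indecomposable graded ideals $I$.
By \cite[Th.\ 2.1]{Pst}, if the degree $1$ part $I^1$ has dimension at least $2$, then the projection $E^\times\to I^1$ is locally constant for the topology of a nontrivial valuation.
It remains to see that $\Phi$ kills the one-dimensional $I^1$.
The class of an element $x$ in such an $I^1$ has trivial product with all of $E^\times/(E^\times)^p$.
The same then holds for $e(x)$, so every element of $E^\times$ is a norm from $E[X]/(X^p-e(x))$.
By (N), $\Phi(x)\wedge V=0$, whence $\Phi(x)=0$.
\end{proof}

For the rest of the section, $d=2$ and (R) holds.
The space $V$ embeds in the product of its two-dimensional quotients by subspaces of $\ker\varepsilon$, so we may assume that $\dim V=2$.
Since $E^\times$ is not cyclic, $E$ is infinite.

For a finite set $A\subseteq E$ let
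\[
L_A=\{\pi\in E^\times\mid \pi+a\in\pi T\text{ for all }a\in A\}.
\]
By a theorem of Turnwald \cite[Prop.\ 1.3]{Tur}, which holds for every subgroup $T$ of finite index in the multiplicative group of an infinite field, $L_A\neq\emptyset$.
A statement holds \textbf{for large $\pi$} if it holds on some $L_A$, and \textbf{for arbitrarily large $\pi$} if it holds somewhere on each $L_A$.
These notions are invariant under the substitutions $\pi\mapsto c\pi+b$, with $c\in E^\times$ and $b\in E$.
In particular, $\Phi(\pi)$ takes every value for arbitrarily large $\pi$.

As in \cite{PZ}, we look for a topology by means of infinitesimals.
Let $\sE$ be an $|E|^+$-saturated elementary extension of the field $E$ equipped with its conjugation and with $\Phi$, and let $\sF$ be the fixed field of the conjugation.
Then (R) holds in $\sE$.
Call $y\in\sE$ \textbf{infinite} if $y\in\sL_A$ for every finite $A\subseteq E$.
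Infinite elements exist, and if $y$ is infinite, then so are $\bar y$ and $cy+b$, for $c\in E^\times$ and $b\in E$.
Our aim is to show that
\[
O=\{u\in\sF\mid u\text{ is not infinite}\}
\]
is a valuation ring.
Note that $F\subseteq O$.

A \textbf{scale} is a map $\xi\colon E^\times\to\sE$ of the form $\xi(\pi)=\pi$, or of the form $\xi(\pi)=y/\pi$ with $y$ infinite.
The variable $\pi$ always ranges over $E^\times$.
Fix a scale $\xi$, an element $b\in E$ and a finite set $A\subseteq E$, and write $x=\xi(\pi)+b$ and $x_i=\xi(\pi_i)+b$.
\begin{enumerate}
\item[(S1)]
For large $\pi$ we have $x\in\sL_A$ and $\Phi(x)=\Phi(\xi(\pi))$, and $x$ differs from any prescribed element of $\sE$.
\item[(S2)]
Fix $\pi_1$ with $x_1\neq0$.
For large $\pi_2$, the set $\sL_A$ contains $x_2-x_1$ and one of $x_2/x_1$, $x_1/x_2$.
\end{enumerate}
Only the last assertion for $\xi(\pi)=y/\pi$ needs comment.
In that case, for $a\in A$ and large $\pi_2$,
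\[
\Phi(x_1+ax_2)=\Phi\Bigl(\frac{\pi_2+a\pi_1}{\pi_1\pi_2}\,y+(1+a)b\Bigr)=\Phi(y/\pi_1)=\Phi(x_1).
\]
Once $\xi$ is given, \textbf{for almost all $\pi$} will mean: for all large $\pi$ with $\Phi(\xi(\pi))\neq0$.

\begin{lem}
\label{reflection}
Let $u\in\sF$, $c\in E\setminus F$ and $s=u+c$.
Let $\xi$ be a scale and $b\in E$.
Put $x=\xi(\pi)+b$ and
\[
P=\Phi(x+s)+\Phi(x-\bar s)-2\Phi(x).
\]
Then $P\wedge\Phi(s)=0$ for almost all $\pi$.
\end{lem}
\begin{proof}
Here $\delta=c-\bar c$ lies in $E$.
By (S1), the left-hand side of (R) vanishes for large $\pi$, and the point is to show that $\Phi(q)$ vanishes too.

\textbf{Case 1:} \textsl{$\Char E\neq2$.}
Let $r\in\sL_{\{1,-1\}}$, and let $\nu\in\sE$ satisfy $\bar\nu=-\nu\neq0$ and $\nu\neq\pm r$.
Apply (R) to the pair $(\delta(r-1)/2,\ \delta(1+\nu)/2)$.
The four vertices are $\delta(r\pm1)/2$ and $\delta(r\pm\nu)/2$, while $z=\delta r$ and $q=-\delta^2(Nr+\nu)/2$.
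With $P'=\Phi(1-\nu^2/r^2)$ we obtain
\begin{equation}
\label{odd}
P'\wedge\Phi(1+\nu)=(P'+2\Phi(r))\wedge\Phi(1+\nu/Nr).
\end{equation}
So $\Phi(1+\nu/Nr)=\Phi(1+\nu)$ implies $\Phi(r)\wedge\Phi(1+\nu)=0$.
This is also true for $\nu=\pm r$, as then $\Phi(r)=0$.
Choose $\eta_1,\eta_2\in E$ of norm $1$ whose images span $V$, and let $A=\{\pm1,\pm\eta_1^{-1},\pm\eta_2^{-1}\}$.
Applying the last implication to $r$, $\eta_1r$ and $\eta_2r$ gives
\begin{equation}
\label{pigeon}
r\in\sL_A,\quad \Phi(1+\nu/Nr)=\Phi(1+\nu)\quad\Longrightarrow\quad\Phi(1+\nu)=0.
\end{equation}

Now take $\nu=(s+\bar s)/\delta$ and $r=r(\pi)=(2x+\delta)/\delta$.
We may assume that $\nu\neq0$, since otherwise $\Phi(s)=0$.
Suppose that $\Phi(1+\nu/Nr(\pi))$ equals a fixed $\alpha\neq0$ for arbitrarily large $\pi$.
By (S2), with $b+\delta/2$ in place of $b$, there are two such elements $\pi,\pi'$ with $r(\pi')/r(\pi)\in\sL_A$.
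This contradicts (\ref{pigeon}), applied to this quotient and to $\nu/Nr(\pi)$.
As $V$ is finite, $\Phi(1+\nu/Nr)=0$ for large $\pi$.
For large $\pi$ we also have $P'=P$, and $\Phi(1+\nu)=\Phi(s)$.
So (\ref{odd}) gives the assertion.

\textbf{Case 2:} \textsl{$\Char E=2$.}
Now $z=\delta$ and $q=\delta(s+\Tr x)$.
For any $x\in\sL_{\{\delta\}}$ other than $s,\bar s$, the identity (R) becomes
\begin{equation}
\label{even}
P\wedge\Phi(s)=(P+4\Phi(x))\wedge\Phi(s+\Tr x).
\end{equation}
So $\Phi(s+\Tr x)=\Phi(s)$ implies $\Phi(x)\wedge\Phi(s)=0$, and this is trivially so for $x=s,\bar s$.

We first show that $\Phi(x)$ and $\Phi(s+\Tr x)$ are linearly dependent for large $\pi$.
Otherwise they take fixed independent values $\alpha,\beta$ for arbitrarily large $\pi$.
By (S2), with $A=\{1,\delta\}$, there are two such points $x_1,x_2$ with $x_2-x_1\in\sL_{\{\delta\}}$ and $\Phi(x_2-x_1)=\alpha$.
The implication above, for the pair $(x_2-x_1,\ s+\Tr x_1)$, gives $\alpha\wedge\beta=0$, a contradiction.

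Next, let $u'\in\sF$, and suppose that all $\Phi(u'+c')$, $c'\in E\setminus F$, lie on a line $\ell$ through $0$.
We claim that $\Phi(u'+c)=0$.
Put $s'=u'+c$, and take $\pi$ large with $\Phi(\pi)\notin\ell$.
Then $\Phi(s'+\Tr\pi)$ lies on $\ell$ and, by the previous paragraph, is a multiple of $\Phi(\pi)$.
So it is $0$.
If $\Phi(s')\neq0$, then (\ref{even}) puts $\Phi(\pi+s')+\Phi(\pi+\bar s')-2\Phi(\pi)$ on $\ell$.
The first two terms lie on $\ell$, so $\Phi(\pi)\in\ell$, which is false.

By saturation, finitely many $c'$, independent of $u'$, suffice in the hypothesis of this claim.
For almost all $\pi$, the element $u'=u+\Tr x$ satisfies these finitely many conditions with $\ell=\langle\Phi(x)\rangle$, by the linear dependence proved above.
Thus $\Phi(s+\Tr x)=0$, and (\ref{even}) completes the proof.
\end{proof}

\begin{lem}
\label{bounded}
Let $u\in O$ and let $\xi$ be a scale.
Then $\Phi(1-u^2/\xi(\pi)^2)=0$ for almost all $\pi$.
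\end{lem}
\begin{proof}
Put $\theta(x)=\Phi(x+u)-\Phi(x)$.
For $\alpha\in V$, let $B_\alpha$ be the set of all $t\in F$ with the following property:
for every scale $\xi$ and every $b\in E$, the element $x=\xi(\pi)+b$ satisfies
\[
\alpha\wedge\bigl(\theta(x)+\theta(t-x)\bigr)=0\quad\text{for almost all }\pi.
\]
We must show that $0\in B_\alpha$ for all $\alpha$.
We use three facts.
\begin{enumerate}
\item[(1)] For fixed $t$, the $\alpha$ with $t\in B_\alpha$ form a subspace.
\item[(2)] If $t_1,t_2,t_3\in B_\alpha$, then $t_1-t_2+t_3\in B_\alpha$.
To see this, compose the three reflections $x\mapsto t_i-x$, noting that $-\xi(\pi)=\xi(-\pi)$.
\item[(3)] If $c\in E\setminus F$, then $\Tr c\in B_{\Phi(u+c)}$.
This follows from (S1) and Lemma \ref{reflection}, with $x-c$ in place of $x$.
\end{enumerate}

\textbf{Claim.} \textsl{Let $\alpha\neq0$, $t\in B_\alpha$ and $t'\in F$.
Then, for some $\beta\notin\langle\alpha\rangle$, the set $B_\beta$ contains $t'$ or $2t-t'$.}

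Choose $b\in E$ with $\Tr b=t'$.
For large $\pi$ with $\Phi(\pi)\notin\langle\alpha\rangle$ we have
\[
\alpha\wedge\bigl(\Phi(u+\pi+b)+\Phi(u+t-\pi-b)\bigr)=2\alpha\wedge\Phi(\pi)\neq0.
\]
So one of the two summands is some $\beta\notin\langle\alpha\rangle$.
By (3), $B_\beta$ contains $t'+\Tr\pi$ or $2t-t'-\Tr\pi$, respectively.
Choose $\pi_1,\pi_2,\ldots$ inductively so that all this applies to each $\pi=\pi_j-\pi_i$ with $i<j$.
By Ramsey's theorem there are $i<j<k$ whose three differences give the same $\beta$ and the same alternative.
As $(\pi_j-\pi_i)-(\pi_k-\pi_i)+(\pi_k-\pi_j)=0$, the Claim follows from (2).

There is $c\in E\setminus F$ with $\Phi(u+c)\neq0$.
Indeed, for $u\in F$ this holds because $\Phi$ is onto, and for $u\notin F$ it holds because $u$ is not infinite.
Put $t=\Tr c$.
By (3), the Claim with $t'=t$, and (1), we have $t\in B_\alpha$ for all $\alpha$.
Now apply the Claim with $t'=0$ and an arbitrary $\alpha\neq0$.
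Since $t-2t+t=0$, either alternative gives $0\in B_\beta$ for some $\beta\notin\langle\alpha\rangle$.
By (1), $0\in B_\beta$ for every $\beta$.
\end{proof}

\begin{cor}
\label{ring}
$O$ is a valuation ring of $\sF$, and $O\neq\sF$.
\end{cor}
\begin{proof}
Suppose that $u,u'\in O$ and that $y=uu'$ is infinite.
Apply Lemma \ref{bounded} to $u$ with the scale $\pi$, and to $u'$ with the scale $y/\pi$.
For large $\pi$ with $\Phi(\pi)\neq0$ we get
\[
\Phi(1-u^2/\pi^2)=0=\Phi(1-\pi^2/u^2).
\]
Subtracting gives $2\Phi(\pi)=2\Phi(u)=0$, a contradiction.
Thus $O$ is closed under multiplication.

If $u$ and $1/u$ were both infinite, then $\Phi(u)=\Phi(u+a)=\Phi(a)$ for all $a\in E^\times$, which is absurd.
So one of them lies in $O$.
Since $1+O\subseteq O$ and $u+u'=u(1+u'/u)=u'(1+u/u')$, it follows that $O$ is a valuation ring.

Finally, take an infinite $y\in\sE$ with $\Phi(y)=0$.
If $Ny\in O$, then Lemma \ref{bounded}, with the scale $y/\pi$, gives $\Phi(1-\pi^2\bar y^2)=0$ for some $\pi$ with $\Phi(\pi)\ne0$.
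But $\pi\bar y$ is infinite, so this value is $2\Phi(\pi)$.
Hence $Ny\notin O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{continuity} when $d=2$ and (R) holds]
For finite $A\subseteq E$ let
\[
U_A=\{t\in F\mid 1+at\in T\text{ for all }a\in A\}.
\]
The maximal ideal of $O$ is $\grm=\bigcap_A{}^*U_A$.
We have $\grm\neq0$ and $\grm\cap F=0$.
The sets $\grm-\grm$, $\grm\grm$ and $F\grm$ lie in $\grm$, and $xy\in\grm$ implies $x\in\grm$ or $y\in\grm$.
By saturation, these facts say that the $U_A$ are a basis at $0$ of a V-topology on $F$.

Extend the corresponding valuation or absolute value to $E$.
Let $\calT$ be the resulting topology and $\calT'$ its conjugate.
Fix $a\in E\setminus F$.
The coordinates $t_0,t_1\in F$ of $x=t_0+at_1$ are $E$-linear combinations of $x$ and $\bar x$, so they are continuous for the topology generated by $\calT$ and $\calT'$.
For $x$ near $1$ we thus have $t_1/t_0\in U_{\{a\}}$, so $x=t_0(1+at_1/t_0)\in T$.
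\end{proof}

\section{Lifting}
\label{sec lifting}
Let $w$ be a $\Delta$-invariant valuation on $E$, with $d>1$.
The finite group $\Delta$ acts trivially on the ordered group $w(E^\times)$.
Hence all coarsenings of $w$ are $\Delta$-invariant, and $w(S)\subseteq p\,w(E^\times)$.
Therefore
\begin{equation}
\label{units}
S=e(O_w^\times)(E^\times)^p.
\end{equation}

\begin{lem}
\label{tame}
Let $d>1$, and let $\Phi$ be an equivariant epimorphism satisfying (N).
Suppose that $\Phi$ is locally constant for a $\Delta$-invariant nontrivial valuation $w\colon E^\times\to\dbR$.
Then $\Phi(1+\grm_w)=0$.
\end{lem}
\begin{proof}
The map $\Phi$ extends to the completion $\hat E$.
If the residue characteristic is not $p$, then $1+\grm_w\subseteq(\hat E^\times)^p$ and we are done.
So assume that it is $p$.

We first show that $\hat E$ is not a local field.
Suppose that it is, and let $a,b\in S$ with $\Phi(a)\neq0$.
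If $\Char E=p$, then $\hat E=\hat E^p(a)$.
If $\Char E=0$, then the Hilbert symbol satisfies
\[
(a,b)^{\omega(\gamma)}=\gamma(a,b)=(\gamma a,\gamma b)=(a,b)^{\omega(\gamma)^2},
\]
so $(a,b)=1$.
In both cases $b$ is a norm from $\hat E[X]/(X^p-a)$, hence a limit of norms from $E[X]/(X^p-a)$.
Then (N) gives $V\wedge V=0$, which is false.
Thus the residue field of $F$ is infinite, or $w(F^\times)$ is dense in $\dbR$.

Let $\rho\geq0$ be minimal such that $\Phi(1+x)=0$ whenever $w(x)>\rho$, and suppose that $\rho>0$.
On the ideal $J=\{x\mid w(x)>\rho/2\}$, the map $\lambda(x)=\Phi(1+x)$ is additive, kills $J^2$, and satisfies $\lambda(\gamma x)=\omega(\gamma)\lambda(x)$.
Fix $a\in S\cap O_w^\times$.
For $c\in F\cap O_w$ with $a-c^p\in O_w^\times$, put $u_c=a/(a-c^p)$.

Let $x\in\ker\lambda$ and $r=e(1+x)$.
Then $r\in S$, $\Phi(r)=0$, and
\[
ar-c^p=(a-c^p)\bigl(1+u_c(r-1)\bigr).
\]
Condition (N), for $a$ and for $ar$, gives $\Phi(a)\wedge\lambda(u_c(r-1))=0$.
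Since $r-1\equiv\sum n_\gamma\gamma x\pmod{J^2}$, we have $\lambda(u_c(r-1))=d^{-1}\lambda(x\Tr u_c)$.
So the homomorphisms
\[
x\mapsto\Phi(a)\wedge\lambda(x\Tr u_c)
\]
all factor through the finite group $J/\ker\lambda$.
There are therefore only finitely many of them.

On the other hand, there are infinitely many $c$ such that any two of them satisfy $w(\Tr u_c-\Tr u_{c'})\leq\rho/4$.
Indeed, $\Tr u_c=h(c^p)$, where $h(X)=\sum_\gamma(1-X/\gamma a)^{-1}$.
The reduction of $h$ is nonconstant, because it takes the value $d\not\equiv0\pmod p$ at $0$ and vanishes at $\infty$.
This settles the case of an infinite residue field.
If the value group is dense, let $j\geq1$ be the first index for which the coefficient of $X^j$ in $h$ is a unit.
Then $w(h(c^p)-d)=pj\,w(c)$ whenever $w(c)>0$ is small enough, and we take elements $c$ with distinct small values.

Two of these $c$ give the same homomorphism.
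Hence $\Phi(a)\wedge\lambda(x)=0$ whenever $w(x)>3\rho/4$.
By (\ref{units}), $\Phi(a)$ is an arbitrary element of $V$.
So $\lambda(x)=0$ for these $x$, contrary to the choice of $\rho$.
\end{proof}

\begin{thm}
\label{lifting}
For every admissible $\Phi$ there is a homomorphism $\Psi\colon E^\times\to V$ such that $\Psi=\Phi$ on $S$ and $\Psi(x)\wedge\Psi(1-x)=0$ for all $x\neq0,1$.
\end{thm}
\begin{proof}
We use induction on $d$.
For $d=1$ take $\Psi=\Phi$.
Let $d>1$.

\textbf{Step 1:} \textsl{Passing to a residue field.}
By Zorn's lemma there is a $\Delta$-invariant valuation $w$, possibly trivial, which has $\Phi(1+\grm_w)=0$ and no proper refinement with these two properties.
Let $k$ be its residue field.
By (\ref{units}), $\Phi$ induces an equivariant epimorphism $\Phi_k\colon k^\times\to V$.
In particular $\Delta$ acts faithfully on $k$.
If $\Char k\ne p$, then $\mu_p$ embeds equivariantly in $k$.
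Conditions (N) and (R) pass to $\Phi_k$, by lifting their data to $O_w$, and so does the finiteness of $E^\times/(E^\times)^p$.
Thus $\Phi_k$ is admissible.

Suppose that $\Psi_k$ is as required for $\Phi_k$.
Pull it back to $O_w^\times$, and extend it to $\Psi\colon E^\times\to V$; this is possible because the value group is torsion-free.
By (\ref{units}), $\Psi=\Phi$ on $S$.
If $x$ and $1-x$ are not both units, then one of $\Psi(x)$, $\Psi(1-x)$ is $0$, or the two are equal.
So $\Psi$ is as required.
Replacing $E$ by $k$, we may assume:
\begin{equation}
\label{none}
\Phi(1+\grm_w)\neq0\text{ for every nontrivial $\Delta$-invariant valuation $w$.}
\end{equation}

\textbf{Step 2:} \textsl{Only one orbit of topologies occurs.}
Proposition \ref{continuity} gives a finite set $\Sigma$ of V-topologies, which we may take to be $\Delta$-stable.
By the approximation theorem \cite[Th.\ 4.1]{PZ}, $E^\times$ is dense in $\prod_{\calT\in\Sigma}(E^\times,\calT)$.
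Hence $\Phi=\sum_\calT\Phi_\calT$, with unique $\calT$-locally constant homomorphisms $\Phi_\calT\colon E^\times\to V$.
By uniqueness,
\begin{equation}
\label{conj}
\Phi_{\gamma\calT}(\gamma x)=\omega(\gamma)\Phi_\calT(x).
\end{equation}
Let $\Phi'$ be the sum of the $\Phi_\calT$ over one $\Delta$-orbit, and let $\Phi''=\Phi-\Phi'$.
Given $x\in E^\times$, put $a=e(x)$.
Choose $c$ close to $0$ in the topologies of the orbit, with $1/c$ close to $0$ in the others.
Then $\Phi(c^p-a)=\Phi'(a)=\Phi'(x)$, so (N) gives $\Phi''(x)\wedge\Phi'(x)=0$.
By approximation, $V'\wedge V''=0$, where $V',V''$ are the images of $\Phi',\Phi''$.
One of these, say $V'$, contains some $\alpha$ with $\varepsilon(\alpha)\neq0$.
Then $V''\subseteq\langle\alpha\rangle$, so $V'=V$, and hence $V''=0$.
We may therefore assume that $\Sigma$ is the orbit of one topology $\calT$.
By (\ref{conj}), $\Phi_\calT$ is onto.
Let $\Delta_0$ be the stabilizer of $\calT$.

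\textbf{Step 3:} \textsl{$\Delta_0\neq\Delta$.}
Otherwise $\Phi$ is locally constant for $\calT$.
As $\dbR^\times$ and $\mathbb C^\times$ are $p$-divisible, $\calT$ comes from a valuation.
Its conjugates are dependent, so their finest common coarsening $w$ is nontrivial, is $\Delta$-invariant, and defines $\calT$.
There is a value $\rho>0$ with $\Phi(1+x)=0$ for $w(x)>\rho$.
By (\ref{none}), $\rho$ lies in no proper convex subgroup of the value group.
So $w$ has a coarsening of rank one.
Lemma \ref{tame}, applied to it, contradicts (\ref{none}).

\textbf{Step 4:} \textsl{Induction.}
Define $S_0\supseteq S$ as in (\ref{eS}), with $\Delta_0$ in place of $\Delta$.
We check (N) for the $\Delta_0$-equivariant map $\Phi_\calT$.
Up to a $p$th power, each element of $S_0$ has the form $a=\prod_{\gamma\in\Delta_0}\gamma(x)^{n_\gamma}$.
Let $b\neq0$ be the norm of $\sum_{i<p} y_iX^i\in E[X]/(X^p-a)$.
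Choose $x'$ and $(y'_i)$ close to $x$ and $(y_i)$ in $\calT$, and close to $1$ and $(1,0,\ldots,0)$ in the other topologies of $\Sigma$.
Then $a'=e(x')$ is $\calT$-close to $a$.
The norm $b'$ of $\sum y_i'X^i\in E[X]/(X^p-a')$ can thus be made close to $b$ in $\calT$ and to $1$ in the other topologies.
Hence
\[
\Phi_\calT(x)\wedge\Phi_\calT(b)=\Phi(a')\wedge\Phi(b')=0.
\]
As $\Phi_\calT(a)$ is a multiple of $\Phi_\calT(x)$, this proves (N).

Either $\Delta_0=1$ or $E^\times/(E^\times)^p$ is finite, so $\Phi_\calT$ is admissible for $\Delta_0$.
Induction provides $\Psi_0$, equal to $\Phi_\calT$ on $S_0$.
By (\ref{conj}), $\Phi=|\Sigma|\,\Phi_\calT$ on $S$.
So $\Psi=|\Sigma|\,\Psi_0$ is as required.
\end{proof}

\section{Valuations}
We return to a field $F$ with $\Char F\neq p$, and to $E=F(\mu_p)$ and $G=G_F$.

\begin{thm}
\label{pairs}
Assume (A) or (B).
For linearly independent $\sigma,\tau\in G^{[2]}$, the following are equivalent:
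\begin{enumerate}
\item[(a)] $\sigma,\tau$ commute in $G_{[3]}$;
\item[(b)] $\sigma,\tau$ have preimages in $G_E^{[2]}$ which commute in $(G_E)_{[3]}$;
\item[(c)] there is a valuation $v$ on $F$ with $\sigma,\tau\in D_v$ and $\langle\sigma,\tau\rangle\cap I_v\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b):\quad
Apply Proposition \ref{Galois admissible} to $H=\langle\sigma,\tau\rangle$, and then Theorem \ref{lifting}.
The characters $x\mapsto\Psi(x)(\sigma)$ and $x\mapsto\Psi(x)(\tau)$ lift $\sigma,\tau$ and form a C-pair.

(b)$\Rightarrow$(c):\quad
Use Theorem \ref{Topaz}.

(c)$\Rightarrow$(a):\quad
After a change of basis, $\sigma\in I_v$.
Lift $\sigma$ to $I_w$ and $\tau$ to $D_w$, where $w$ extends $v$.
By Theorem \ref{Topaz} the lifts form a C-pair.
\end{proof}

To treat the center, we must remove valuations of residue characteristic $p$.
The next lemma adapts an argument which is well known when $\mu_p\subseteq F$.

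\begin{lem}
\label{residue char}
Let $v$ be a valuation on $F$ with $I_v\neq0$ and $D_v=G^{[2]}$.
Then some coarsening of $v$ has residue characteristic different from $p$ and the same groups $I_v,D_v$.
\end{lem}
\begin{proof}
We may assume that $v$ has residue characteristic $p$.
Let $w$ extend $v$ to $E$.
The elements of $I_w$ are invariant under the stabilizer of $w$ in $\Delta$.
If this stabilizer were nontrivial, they would all vanish on $S$.
So $v$ splits completely in $E$, and $w(E^\times)=v(F^\times)$.
By weak approximation there is $c\in1+\grm_w$ with $\gamma c\in\grm_w$ for all $\gamma\neq1$.

Let $x\in F$ with $0<v(x)\leq v(p)$.
Then $a=e(1+cx)$ lies in $S$, and $w(a-1)=v(x)$.
As $D_v=G^{[2]}$, we have $a=(1+y)^p$ for some $y\in E$, necessarily in $\grm_w$.
Since $w(a-1-y^p)>w(p)$, it follows that $v(x)=p\,w(y)$.
Thus the convex subgroup generated by $v(p)$ is $p$-divisible.
Dividing the value group by it gives a coarsening of residue characteristic $0$.
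This leaves $I_w$ unchanged and can only enlarge $D_w$.
\end{proof}

We can now prove the result announced in the Introduction.

\begin{thm}
\label{center}
Assume (A) or (B), and that $G^{[2]}$ is not cyclic.
\begin{enumerate}
\item[(a)]
$\bar Z\neq0$ if and only if $F$ has a valuation $v$ of residue characteristic different from $p$ which satisfies (i) and (ii).
\item[(b)]
If $G_{[3]}$ is not abelian and $\bar Z\neq0$, then $\bar Z$ is the union of the inertia groups $I_v$ of these valuations.
\end{enumerate}
\end{thm}
\begin{proof}
If $D_v=G^{[2]}$, then $I_v\leq\bar Z$ by Theorem \ref{pairs}.

Conversely, let $0\neq\sigma\in\bar Z$.
By Proposition \ref{Galois admissible} and Theorem \ref{lifting}, each finite non-cyclic subgroup of $G^{[2]}$ containing $\sigma$ has a linear lift $\tau\mapsto\tilde\tau$ to $G_E^{[2]}$ for which every $(\tilde\sigma,\tilde\tau)$ is a C-pair.
The fibers of $G_E^{[2]}\to G^{[2]}$ are compact, so by Tychonoff's theorem all of $G^{[2]}$ has such a lift, not necessarily continuous.
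Let $H$ be its image, and let $f=\tilde\sigma$.

We now compare valuations, in the manner of \cite{Topaz}.
If $w'$ is coarser than $w$, then $I_{w'}\le I_w\le D_w\le D_{w'}$.
If $w,w'$ are incomparable, with finest common coarsening $w''$, then $(1+\grm_w)(1+\grm_{w'})=O_{w''}^\times$ by approximation, so $D_w\cap D_{w'}=I_{w''}$.

For each two-dimensional subspace $P$ with $f\in P\le H$, Theorem \ref{Topaz} gives a valuation $w_P$ on $E$ with $P\le D_{w_P}$ and $P\cap I_{w_P}\neq0$.
Since $P$ is finite, we may choose $w_P$ so that no proper coarsening has these properties.
In particular, $f\notin I_{w'}$ for every proper coarsening $w'$ of $w_P$.
Hence any two of the valuations $w_P,w_{Q}$ are comparable.
If $w_P$ is coarser than $w_Q$, then $Q\le D_{w_P}$.
If $w_Q$ is strictly coarser than $w_P$, then $f\notin I_{w_Q}$, so again
\[
Q=\langle f\rangle+(Q\cap I_{w_Q})\le D_{w_P}.
\]
Thus $H\le D_{w_P}$ for every $P$.
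The restriction $v$ of $w_P$ to $F$ therefore has $D_v=G^{[2]}$ and $I_v\neq0$, and (a) follows from Lemma \ref{residue char}.

For (b) it suffices to find $P$ with $f\in I_{w_P}$.
If there is none, then any two elements of $H$ lie in $\langle f\rangle+I_{w_P}$ for a suitable $P$.
They form a C-pair by Theorem \ref{Topaz}, so $G_{[3]}$ is abelian.
\end{proof}

\begin{cor}
Assume (A) or (B).
If $G_F(p)\cong\dbZ_p\rtimes K$ with $K\neq1$, then $F$ has a valuation of residue characteristic different from $p$ which satisfies (i) and (ii).
\end{cor}
\begin{proof}
A generator of the normal subgroup $\dbZ_p$ is central in $G_{[3]}$ and is nonzero in the non-cyclic group $G^{[2]}$.
\end{proof}

\begin{exa}
Without roots of unity, (ii) no longer says that the $1$-units are $p$th powers.
Let $F$ be the decomposition field of a prime $v$ above $7$ in the maximal pro-$3$ extension of $\dbQ$.
Then (ii) holds by construction, and (i) holds because of the cubic subfield of $\dbQ(\mu_7)$.
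Yet the $1$-unit $15$ is not a cube in $F$, since the Galois closure of $\dbQ(\sqrt[3]{15})$ has even degree.
\end{exa}

\begin{rem}
The hypotheses (A) and (B) serve only to make Proposition \ref{continuity} available at each stage of the proof of Theorem \ref{lifting}.
The case left open is that of $[F(\mu_p):F]\geq3$, so $p\geq5$, with infinitely many $p$th power classes in $F(\mu_p)$.
We have found neither a substitute for (R) nor a counterexample there.
\end{rem}

\end{document}
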